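\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,theorem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{rmk}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\prf}{\noindent\underline{Proof}:\ }
\newcommand{\finprf}{\null\hfill{\rule{5pt}{5pt}}\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sR}{\mathsf R}
\newcommand{\sA}{\mathsf A}
\newcommand{\spn}{\operatorname{span}}

\title{On consistency around cubes of any size and classification of companions\\ for the lattice Gel'fand--Dikii equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
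Sun, Zhang and Nijhoff found that the nine-point lattice potential Boussinesq (BSQ) equation, supplemented by companion equations on elementary cubes, is consistent around a $3\times3\times3$ cube. We extend this result to every rank and prove a converse. First, for each $N\ge2$ we give one scalar equation on the elementary $N$-cube which, together with the lattice potential, modified or Schwarzian KP equation, is consistent on every box in $\ZZ^d$, $d\ge N$. The free initial values are described explicitly. For $N=3$ it follows that the nine-point modified, Schwarzian and NQC-type BSQ equations are consistent around a $3\times3\times3$ cube, which answers a question of these authors. Second, for $N\ge3$ we show that, under natural nondegeneracy assumptions, these companions are the only rational $N$-cube equations consistent with the three KP equations in all dimensions.
\end{abstract}

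\section{Introduction}

Multidimensional consistency \cite{NW,BS} is the integrability criterion behind the Adler--Bobenko--Suris (ABS) classification \cite{ABS}. It is formulated for equations on an elementary square. The higher members of the lattice Gel'fand--Dikii (GD) hierarchy \cite{GD} fit this format when they are written as multi-component systems. In that form consistency is known for the lattice Boussinesq (BSQ) systems \cite{TN,H,NPZZ}, in rank four \cite{TZZ}, and for the modified hierarchy in every rank \cite{Dol2}. The scalar BSQ equations, however, involve nine points.

A notion of consistency for a nine-point equation was proposed by Sun, Zhang and Nijhoff \cite{SZN}. They supplemented the lattice potential BSQ (lpBSQ) equation by the seven-point {\em companion}
\begin{equation}\label{szn}
(f_{13}-f_{23})(f_{123}-f)=\frac{\lambda_1-\lambda_3}{f_1-f_3}-\frac{\lambda_2-\lambda_3}{f_2-f_3}
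\end{equation}
and its cyclic permutations. Here subscripts of $f$ denote shifts, and the $\lambda_i$ are the cubes of their lattice parameters. By direct verification, $12$ initial values then extend consistently to the $27$ vertices of a $3\times3\times3$ cube. They asked whether the modified and Schwarzian BSQ equations have the same property, and they pointed out that the BSQ level lacks a counterpart of the ABS classification. We know of no later result on this scalar form of consistency.

Our approach is to regard the companion, rather than the nine-point equation, as the basic object. We work over $\CC$. For $f:\ZZ^d\to\CC$ and a set $J$ of directions, put $e_J=\sum_{j\in J}e_j$ and $f_J=f(n+e_J)$, and abbreviate $K\cup\{i\}$ to $Ki$. Choose two polynomials $h,r$ of one of the following types:
\begin{equation}\label{types}
\begin{array}{lll}
\text{type 0 (potential):}& h(x,y)=1,& r(x,y)=y-x+\kappa,\\
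\text{type 1 (modified):}& h(x,y)=y,& r(x,y)=py-x,\\
\text{type 2 (Schwarzian):}& h(x,y)=y-x,& r(x,y)\text{ any polynomial affine in $x$ and in $y$}.
\end{array}
\end{equation}
The {\em scalar GD system of rank $N$} consists of two equations. The first is the octahedron equation
\begin{equation}\label{O}
h(f_j,f_{ij})(f_i-f_k)(f_{ik}-f_{jk})=h(f_k,f_{ik})(f_i-f_j)(f_{ij}-f_{jk})\,,
\end{equation}
imposed for all distinct $i,j,k$. The second is the companion
\begin{equation}\label{C}
\sum_{i\in I}\lambda_iW_i^I=r(f,f_I)\,,\qquad
W_i^I=h(f,f_i)\prod_{m=1}^{|I|-1}\frac{h(f_{K_m},f_{K_mi})}{f_{K_{m-1}i}-f_{K_m}}\,,
\end{equation}
imposed for all $I$ with $|I|=N$. Here $\emptyset=K_0\subset K_1\subset\dots\subset K_{|I|-1}=I\setminus\{i\}$ is a maximal chain. By \eqref{O}, the choice of chain does not matter. We prove three results.
\begin{itemize}
\item For every type and all $d\ge N\ge2$, the system is consistent on every box in $\ZZ^d$. A box with side lengths $L_i$ carries exactly $(N-1)\sum_iL_i-N(N-3)/2$ free values (Theorem \ref{thm:cons}).
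\item For $N=3$, its generic solution satisfies the nine-point BSQ equation of the same type in all coordinate planes (Theorem \ref{thm:nine}). This answers the question above. The consistency theorem of \cite{SZN} is the case of type 0 with $\kappa=0$, $N=d=3$ and $L_i=2$.
\item For $N\ge3$, a rational $N$-cube equation consistent with \eqref{O} in all dimensions must be \eqref{C}, provided that it involves $f$ and distinguishes the lattice directions (Theorem \ref{thm:class}).
\end{itemize}

Several ingredients are known. Equation \eqref{O} comprises the three lattice Kadomtsev--Petviashvili (KP) equations, which appear in the octahedron classification \cite{ABS2}. That the GD hierarchy is a reduction of lattice KP goes back to \cite{GD}. The planar equations of Section \ref{sec:nine} belong to the families of \cite{GD,Nij,H,ZZN}, and we claim no novelty for them. Section \ref{sec:cons} uses a polynomial version of the Grassmannian description of GD reductions \cite{SW}. The coordinates in Section \ref{sec:class} come from the geometry of Menelaus lattices and Desargues maps \cite{KS,Dol1}.

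Section 2 rewrites the companion as a divided difference and identifies the cases $N=2,3$. Section 3 establishes consistency, Section 4 contains the classification, and Section 5 concludes.

\section{Lattice KP equations and their companions}

\subsection{Octahedron equations and divided differences}

In types 0, 1 and 2, equation \eqref{O} can be rearranged respectively as
\begin{equation*}
\sum_{\rm cyc}f_{ij}(f_i-f_j)=0\,,\qquad
\sum_{\rm cyc}\frac{f_i-f_j}{f_{ij}}=0\,,\qquad
\prod_{\rm cyc}(f_{ij}-f_i)=\prod_{\rm cyc}(f_{ij}-f_j)\,.
\end{equation*}
These are the lattice potential, modified and Schwarzian KP equations. In particular, there is one equation for each elementary $3$-cube. We call $f$ {\em nondegenerate} if $h(f,f_i)\ne0$ on every edge and $f_i\ne f_j$ on every elementary square.

\begin{lemma}\label{lem:rec}
Let $f$ be a nondegenerate solution of \eqref{O}, and let $\xi_j$ be elements of a vector space. The recursion
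\begin{equation}\label{rec}
\xi_{Kij}=\frac{h(f_{Kj},f_{Kij})\,\xi_{Ki}-h(f_{Ki},f_{Kij})\,\xi_{Kj}}{f_{Ki}-f_{Kj}}
\end{equation}
defines $\xi_J$ unambiguously for all nonempty $J$. Moreover, $\xi_J=\sum_{i\in J}W_i^J\xi_i/h(f,f_i)$, and
\begin{equation}\label{three}
(f_{Kik}-f_{Kjk})\,\xi_{Kij}+(f_{Kij}-f_{Kik})\,\xi_{Kjk}+(f_{Kjk}-f_{Kij})\,\xi_{Kik}=0\,.
\end{equation}
\end{lemma}
\prf Use induction on $|J|$. After \eqref{rec} is inserted into \eqref{three}, the coefficients of $\xi_{Ki},\xi_{Kj},\xi_{Kk}$ vanish by \eqref{O}. Hence $\xi_{Kij},\xi_{Kjk},\xi_{Kik}$ are the values of one affine function $\xi(\cdot)$ at the nodes $f_{Kij},f_{Kjk},f_{Kik}$. The three corresponding expressions for $\xi_{Kijk}$ have the form
\[
\frac{h(b,y)\xi(a)-h(a,y)\xi(b)}{a-b}\,,\qquad y=f_{Kijk}\,,
\]
where $a,b$ are two of the nodes. This quotient does not depend on $a,b$, since $\xi$ and $h(\cdot,y)$ are affine. So pairs of indices with a common element give the same result in \eqref{rec}, and therefore all pairs do. Finally, $\xi_{Kj}$ does not involve $\xi_i$, so the coefficient of $\xi_i$ is multiplied at each step by the next factor of $W_i^J$. \finprf

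Define $\Lambda_J$ by \eqref{rec}, starting from $\Lambda_j=\lambda_jh(f,f_j)$. The companion \eqref{C} then reads
\begin{equation}\label{C2}
\Lambda_I=r(f,f_I)\,,\qquad |I|=N\,.
\end{equation}
For $h=1$, \eqref{rec} is a recursion for generalised divided differences of the kind introduced by M\"uhlbach \cite{M}.

\subsection{The KdV and BSQ cases}

Let $N=2$. Type 0 gives the lattice potential KdV equation $(f_{12}-f+\kappa)(f_1-f_2)=\lambda_1-\lambda_2$, and type 1 gives its modified version. Type 2 gives
\begin{equation*}
\lambda_1(f_1-f)(f_{12}-f_2)-\lambda_2(f_2-f)(f_{12}-f_1)=r(f,f_{12})(f_1-f_2)\,.
\end{equation*}
For $r=p(y-x)$ this is the cross-ratio equation. For $r=py-qx$ it is Q3$_{\delta=0}$, or the NQC equation \cite{NQC}, in the gauge used in \cite{SZN}. For $r=p(y-x)+2\delta$, the substitution $f=u+\delta\sum_in_i/(\lambda_i-p)$ turns it into Q1$_\delta$ with lattice parameters $1/(\lambda_i-p)$. Thus \eqref{O}, \eqref{C} provide scalar analogues of all these equations in every rank.

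For $N=3$, the companion has the seven-point form
\begin{equation}\label{seven}
h(f_{23},f_{123})\Lambda_{13}-h(f_{13},f_{123})\Lambda_{23}=r(f,f_{123})(f_{13}-f_{23})\,.
\end{equation}
By Lemma \ref{lem:rec}, its cyclic permutations hold as well. In type 0 with $\kappa=0$, \eqref{seven} is \eqref{szn}. Conversely, eliminating $f_{123}$ from two copies of \eqref{szn} gives \eqref{O} multiplied by the second divided difference of the $\lambda_i$ at the nodes $f_i$. So for generic data our system is equivalent to the cubic system of \cite{SZN}.

\section{Consistency in every rank and dimension}\label{sec:cons}

Let $|\cdot,\cdot|$ be the $2\times2$ determinant. With $X=(x,1)^\intercal$ and $Y=(y,1)^\intercal$, we have $h(x,y)=|Y,\sH X|$ and $r(x,y)=|Y,\sR X|$, where
\begin{equation*}
\begin{array}{lll}
\text{type 0:}&\sH=\left(\begin{smallmatrix}0&-1\\0&0\end{smallmatrix}\right),&\sR=1+\kappa\sH,\\
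\text{type 1:}&\sH=\operatorname{diag}(0,1),&\sR=\operatorname{diag}(1,p),\\
\text{type 2:}&\sH=1,&\sR\text{ arbitrary}.
\end{array}
\end{equation*}
We allow $\lambda_i$ to depend on $n_i$. The parameters are {\em admissible} if $\lambda_i(s)\ne\lambda_j(t)$ for $i\ne j$ and $\det(\sR-\lambda_i(s)\sH)\ne0$, for all $s,t$.

\subsection{The initial-value problem on a box}

Let $B=\prod_{i=1}^d\{0,\dots,L_i\}$ with all $L_i\ge1$, and write $|n|=\sum_in_i$. Let $M_i^m$ consist of the $m$ smallest elements of $\{1,\dots,d\}\setminus\{i\}$. Initial values are assigned on
\begin{equation*}
S=\{0\}\cup\{\,se_i+e_{M_i^m}:\ 1\le i\le d,\ 1\le s\le L_i,\ 0\le m\le N-2\,\}\,.
\end{equation*}
For $N=2$ this is the union of the coordinate axes. For $N=d=3$ and $L_i=2$ it is the set of $12$ vertices used in \cite{SZN}.

\begin{theorem}\label{thm:cons}
Let $d\ge N\ge2$, and fix a type and admissible parameters. Any values on $S$ outside a proper algebraic subset extend uniquely to a solution of \eqref{O}, \eqref{C} on $B$. This solution is nondegenerate and depends rationally on the initial values. Their number is
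\[
|S|=(N-1)\sum_{i=1}^dL_i-\frac{N(N-3)}2\,.
\]
\end{theorem}

\prf We construct a family of solutions from polynomials in an auxiliary variable $\zeta$. We then show that it realises generic initial values, and that these values determine the solution.

\medskip\noindent{\bf Step 1: dispersion relation.} Let $P(\zeta)=\zeta^N+\kappa\zeta^{N-1}+c$, with $\kappa=0$ in types 1 and 2. Choose $c$ so that no eigenvalue of $\sR$ is a critical value of $P$. Take $\sA=1$ in type 0, and $\sA=\operatorname{diag}(1,b)$ with $P(b)=p$ in type 1. In type 2 take a non-scalar $\sA$ with $P(\sA)=\sR$, which exists by the choice of $c$. In each case $\sA$ commutes with $\sH$, and the quadratic form $|\sA X,\sH X|$ is not identically zero.

Put $X_0=(f(0),1)^\intercal$. For $\phi=\sum_l\phi^{(l)}\zeta^l$ of degree at most $m$, define
\[
\pi_m\phi=\sum_{l=0}^m\phi^{(l)}\sA^l\sH^{m-l}X_0\in\CC^2\,.
\]
Then
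\begin{equation}\label{pi}
\pi_{m+1}\phi=\sH\pi_m\phi\,,\qquad \pi_{m+1}(\zeta\phi)=\sA\pi_m\phi\,,\qquad \pi_{m+N}(P\phi)=\sR\pi_m\phi\,.
\end{equation}

\medskip\noindent{\bf Step 2: assignment of the variable.} For each $i$ choose a chain of subspaces
\[
\CC[\zeta]=E_{i,0}\supset E_{i,1}\supset\dots\supset E_{i,L_i}\,,
\]
where $E_{i,s+1}$ is a hyperplane of $E_{i,s}$ containing $(P-\lambda_i(s))E_{i,s}$. Every $E_{i,s}$ is a free $\CC[P]$-module of rank $N$, so each choice is a point of a projective space of dimension $N-1$. These choices and $f(0)$ form an irreducible variety $\mathcal M$.

The space $E(n)=\bigcap_iE_{i,n_i}$ has codimension at most $|n|$. Suppose that it contains no nonzero polynomial of degree less than $|n|$. Then it has codimension $|n|$, it contains monic polynomials of every degree $\ge|n|$, and the one of degree $|n|$ is unique. Call this one $\phi(n)$, and define $f$ by
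\begin{equation*}
\pi_{|n|}\phi(n)=\rho(n)X(n)\,,\qquad X(n)=(f(n),1)^\intercal\,.
\end{equation*}
A point of $\mathcal M$ is {\em regular} if the supposition holds and $\rho(n)\ne0$ for all $n\in B$, and $f$ is nondegenerate. These are open conditions.

Regular points exist. Choose $a_{i,s}$ with $P(a_{i,s})=\lambda_i(s)$, and let $E_{i,s}$ be the ideal generated by $\prod_{t<s}(\zeta-a_{i,t})$. Then $\phi(n)$ is the product of the generators of the $E_{i,n_i}$. The vector $V=\pi_{|n|}\phi(n)$ satisfies $V_i=(\sA-a_{i,n_i}\sH)V$, and these matrices are invertible by admissibility. Moreover,
\[
|V_i,\sH V|=|\sA V,\sH V|\,,\qquad |V_i,V_j|=(a_{i,n_i}-a_{j,n_j})\,|\sA V,\sH V|\,.
\]
So this point is regular for generic $f(0)$.

\medskip\noindent{\bf Step 3: derivation of the equations.} Take a regular point and put $\psi=\phi/\rho$. The difference $\phi_i-\phi_j$ lies in $E(n)$ and has degree at most $|n|$. It is nonzero because $f_i\ne f_j$, so it is a nonzero multiple of $\phi$. Hence $\psi$ is a combination of $\psi_i$ and $\psi_j$. Applying $\pi_{|n|+1}$ determines the coefficients:
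\begin{equation}\label{lin}
\psi=\frac{h(f,f_i)\,\psi_j-h(f,f_j)\,\psi_i}{f_i-f_j}\,.
\end{equation}
Let $\omega_i$ be a linear form on $E(n)$ with kernel $E(n+e_i)$. It satisfies $\omega_i(P\chi)=\lambda_i\omega_i(\chi)$ for $\chi\in E(n)$, and $\omega_i(\psi_K)=0$ exactly when $i\in K$. Apply $\omega_i$ to the shifts of \eqref{lin} along a chain $K_m$ as in \eqref{C}. This gives
\begin{equation*}
c_i:=\frac{\omega_i(\psi)}{\omega_i(\psi_{I\setminus i})}=\prod_{m=1}^{|I|-1}\frac{h(f_{K_{m-1}},f_{K_{m-1}i})}{f_{K_{m-1}i}-f_{K_m}}\,,\qquad W_i^I=c_i\,h(f_{I\setminus i},f_I)\,.
\end{equation*}
The definition of $c_i$ does not involve the chain. For $|I|=3$, comparing the two chains gives \eqref{O}.

Next, the polynomial
\begin{equation}\label{Om}
\Omega_I=P\psi-\sum_{i\in I}\lambda_ic_i\psi_{I\setminus i}
\end{equation}
is annihilated by every $\omega_i$, $i\in I$, so it lies in $E(n+e_I)$. If $|I|=N$, its degree is $|n|+N=|n+e_I|$, and therefore $\Omega_I=\gamma\psi_I$ with $\gamma\ne0$. Apply $\pi_{|n|+N}$, use \eqref{pi}, and take the determinant with $(y,1)^\intercal$:
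\begin{equation}\label{top}
r(f,y)-\sum_{i\in I}\lambda_ic_i\,h(f_{I\setminus i},y)=\gamma\,(y-f_I)\,.
\end{equation}
At $y=f_I$ this is \eqref{C}. It also shows that $f_I$ is the only value at the top vertex that satisfies \eqref{C}.

\medskip\noindent{\bf Step 4: freedom of the initial values.} Call the choice of $E_{i,s+1}$ the {\em move} $(i,s)$. Order the moves by increasing $s$, and for equal $s$ by increasing $i$. To the move $(i,s)$ attach the vertices
\[
(s+1)e_i+e_{M_i^m}\,,\qquad 0\le m\le\mu\,,
\]
where $\mu=\min(i-1,N-2)$ if $s=0$, and $\mu=N-2$ otherwise. These sets partition $S\setminus\{0\}$, which gives the formula for $|S|$.

For $m\le\mu$ put $\chi^m=\phi(se_i+e_{M_i^m})$. Let $\chi^{\mu+1}$ be a monic element of $E(se_i+e_{M_i^\mu})$ of degree $s+\mu+1$. These polynomials depend only on earlier moves. They have distinct degrees less than $s+N$, whereas nonzero elements of $(P-\lambda_i(s))E_{i,s}$ have degree at least $s+N$. So they are linearly independent modulo that subspace.

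Let $\omega$ be the form defining $E_{i,s+1}$. It follows that the ratios $t_m=\omega(\chi^{m+1})/\omega(\chi^m)$, $0\le m\le\mu$, are independent parameters of the move. We have
\[
\phi\big((s+1)e_i+e_{M_i^m}\big)=\chi^{m+1}-t_m\chi^m\,,
\]
so the value of $f$ at this vertex is a M\"obius function of $t_m$. Its determinant is, up to sign, $|\pi_{s+m+1}\chi^{m+1},\sH\pi_{s+m}\chi^m|$. This is a nonzero multiple of the value of $h$ on the edge from $se_i+e_{M_i^m}$ in direction $i$, so it does not vanish.

By induction over the moves, the functions $f(n)$, $n\in S$, are algebraically independent on $\mathcal M$. Hence the regular points realise all initial values outside a proper algebraic subset.

\medskip\noindent{\bf Step 5: uniqueness.} Order $B$ by increasing $|n|$, then by decreasing size of the support of $n$, then by increasing sum of the indices in the support. We show that each $f(n)$ with $n\notin S$ is determined rationally by earlier values.

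If the support has at least $N$ elements, this follows from \eqref{top}. Otherwise let $k$ be the smallest index outside the support; it exists because $d\ge N$. Call an index $i$ in the support {\em movable} if $n_i\ge2$ or $i>k$. For such $i$, the vertex $n-e_i+e_k$ lies in $B$ and precedes $n$.

If at most one index is movable, then $n\in S$. If $i$ and $j$ are both movable, consider \eqref{O} based at $n-e_i-e_j$. It is affine in $f_{ij}=f(n)$, and its other five vertices precede $n$. It does not hold identically in $f_{ij}$: at $f_{ij}=f_{jk}$ the two sides differ by
\[
h(f_j,f_{jk})(f_i-f_k)(f_{ik}-f_{jk})\ne0\,.
\]
So it determines $f(n)$. By induction, any solution with the given initial values is the one constructed above. \finprf

\subsection{Consistency around a $3\times3\times3$ cube}\label{sec:nine}

Let $N=3$ and let the $\lambda_i$ be constant. In this subsection a superscript $ab$ denotes evaluation at $n+ae_1+be_2$. The nine-point equation of type 0 is
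\begin{equation}\label{n0}
(f^{22}+\kappa)(f^{12}-f^{21})+(f^{00}-\kappa)(f^{01}-f^{10})+f^{10}f^{21}-f^{01}f^{12}
=\frac{\lambda_1-\lambda_2}{f^{11}-f^{20}}-\frac{\lambda_1-\lambda_2}{f^{02}-f^{11}}\,.
\end{equation}
That of type 1, written for $g=1/f$, is
\begin{equation}\label{n1}
\frac{T^{01}-g^{22}}{g^{12}}-\frac{T^{10}-g^{22}}{g^{21}}=\frac{g^{01}-g^{10}}{g^{00}}\,,\qquad
T^{00}=g^{00}\,\frac{(p-\lambda_1)g^{01}-(p-\lambda_2)g^{10}}{g^{01}-g^{10}}\,.
\end{equation}
That of type 2 is
\begin{equation}\label{n2}
(f^{10}-f^{00})(f^{22}-f^{21})\,D^{01}=(f^{01}-f^{00})(f^{22}-f^{12})\,D^{10}\,,
\end{equation}
where
\[
D^{00}=r(f^{00},f^{11})-\frac{\lambda_1(f^{10}-f^{00})(f^{11}-f^{01})-\lambda_2(f^{01}-f^{00})(f^{11}-f^{10})}{f^{10}-f^{01}}\,.
\]
Equation \eqref{n0} is the extended lpBSQ equation, and \eqref{n1} is the lattice modified BSQ equation. Equation \eqref{n2} is the lattice Schwarzian BSQ equation when $r=p(y-x)$, and an NQC-type BSQ equation for general $r$.

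\begin{theorem}\label{thm:nine}
For $N=3$, $d\ge3$ and constant admissible parameters, the solution in Theorem \ref{thm:cons} satisfies the nine-point equation of its type on every $3\times3$ square of $B$ parallel to a coordinate plane. In particular, each of \eqref{n0}, \eqref{n1}, \eqref{n2}, together with \eqref{O} and \eqref{seven}, is consistent around a $3\times3\times3$ cube with $12$ free initial values.
\end{theorem}

\prf Steps 1--3 above are symmetric in the directions, so it suffices to treat directions $1,2$. Write $\phi^{01}-\phi^{10}=\eta^{00}\phi^{00}$. By \eqref{Om},
\[
\Omega^{00}:=\rho^{00}\,\Omega_{\{1,2\}}=P\phi^{00}-\frac{\lambda_1\phi^{01}-\lambda_2\phi^{10}}{\eta^{00}}
=(P-\lambda_1)\phi^{00}-\frac{\lambda_1-\lambda_2}{\eta^{00}}\,\phi^{10}
\]
is a monic element of $E(n+e_1+e_2)$ of degree $|n|+3$. Hence there are numbers $t,t'$ with
\begin{equation}\label{tt}
\Omega^{01}=\phi^{22}+t\phi^{12}\,,\qquad \Omega^{10}=\phi^{22}+t'\phi^{21}\,.
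\end{equation}
Subtracting these gives
\begin{equation}\label{diff}
t\phi^{12}-t'\phi^{21}=\eta^{00}(P-\lambda_1)\phi^{00}-(\lambda_1-\lambda_2)\Big(\frac{\phi^{11}}{\eta^{01}}-\frac{\phi^{20}}{\eta^{10}}\Big)\,.
\end{equation}

{\em Type 0.} The subleading coefficient of $\phi(n)$ is $f(0)-f(n)$. Since \eqref{n0} is invariant under $f\mapsto f+\text{const}$, we may take this coefficient to be $-f(n)$. Then $\eta^{00}=f^{10}-f^{01}$, and \eqref{tt} gives $t=f^{22}-f^{01}+\kappa$ and $t'=f^{22}-f^{10}+\kappa$. The coefficient of $\zeta^{|n|+2}$ in \eqref{diff} is now \eqref{n0}.

{\em Type 1.} Up to one constant factor, $g=\phi(b)$ and $T=\Omega(b)$. Also $\eta^{00}=(g^{01}-g^{10})/g^{00}$. The leading coefficient of \eqref{diff} gives $t-t'=\eta^{00}$. Computing $t,t'$ from \eqref{tt} at $\zeta=b$ yields \eqref{n1}.

{\em Type 2.} Here $\pi_m=\pi$ does not depend on $m$, and \eqref{Om} gives $|X^{11},\pi\Omega^{00}|=\rho^{00}D^{00}$. So \eqref{tt} implies
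\[
\rho^{01}D^{01}=\rho^{22}(f^{12}-f^{22})\,,\qquad \rho^{10}D^{10}=\rho^{22}(f^{21}-f^{22})\,.
\]
The definition of $\eta$ gives $\rho^{01}(f^{01}-f^{00})=\rho^{10}(f^{10}-f^{00})$. Eliminating $\rho$ yields \eqref{n2}. \finprf

\section{Classification of the companions}\label{sec:class}

Fix a type $\epsilon\in\{0,1,2\}$, that is, one of the three equations \eqref{O}, and fix $N\ge3$. Let the directions be $j=1,2,\dots$, and call $|J|$ the {\em level} of the vertex $e_J$. For every $N$-element set $I$ consider an autonomous constraint
\begin{equation}\label{F}
f_I=F_I(f_J:J\subsetneq I)\,,
\end{equation}
where $F_I$ is a rational function on the solutions of \eqref{O}. No form is prescribed for $F_I$ or for its dependence on $I$. We assume the following.
\begin{itemize}
\item[(a)] For every $d$, a generic solution of \eqref{O} on the levels less than $N$ of $\{0,1\}^d$ extends to a nondegenerate solution of \eqref{O}, \eqref{F} on the whole cube, at which all the $F_I$ are regular.
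\item[(b)] Every $F_I$ depends on the bottom value $f$.
\item[(c)] The directions are distinguishable: for $i\ne j$, renaming $i$ as $j$ does not turn $F_{Ki}$ into $F_{Kj}$.
\end{itemize}

\begin{theorem}\label{thm:class}
Under assumptions {\rm(a)--(c)} there are pairwise distinct constants $\lambda_j$ and a polynomial $r$ as in \eqref{types} such that the constraints \eqref{F} are the companions \eqref{C}.
\end{theorem}

Conversely, companions with admissible parameters satisfy (a), by Theorem \ref{thm:cons}.

\subsection{Coordinates on solutions of the octahedron equation}

Let $f$ be a nondegenerate solution of \eqref{O} on the levels up to $k$ of $\{0,1\}^d$, where $d\ge k$. Let $p_1,\dots,p_d$ be a basis of $\CC^d$, and define $p_J$ by \eqref{rec}. In this section superscripts of $z$ and $\Delta$ are indices.

\begin{lemma}\label{lem:coord}
There are linear forms $z^0,\dots,z^{k-\epsilon}$ on $\CC^d$, a further form $x$ in type 1, and further forms $x,y$ in type 2, such that for $1\le|J|\le k$
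\begin{equation}\label{vals}
\begin{array}{lll}
\text{type 0:}&z^{|J|-1}(p_J)=1,&z^{|J|}(p_J)=f_J,\\
\text{type 1:}&z^{|J|-1}(p_J)=1,&x(p_J)=f_J,\\
\text{type 2:}&x(p_J)=1,&y(p_J)=f_J.
\end{array}
\end{equation}
The annihilator of the vectors $p_J$ of level $k$ has the basis $z^0,\dots,z^{k-2}$. The matrix of these forms on any $k-1$ of the vectors $p_j$ is invertible.

For $k\ge2$, the last form $z^{k-\epsilon}$ takes on level $k$ the values $f_J$, $1$, $0$ in types 0, 1, 2 respectively. It is unique up to the following {\em gauge}: in types 0 and 1, adding a combination of $z^0,\dots,z^{k-2}$; in type 2, rescaling and adding a combination of $z^0,\dots,z^{k-3}$.
\end{lemma}

\prf For $k=1$, \eqref{vals} defines the forms. Let $k\ge2$. By the ordering argument of Step 5 in Section \ref{sec:cons}, relation \eqref{three} expresses every vector of level $k$ through the vectors $p_{\{1,\dots,k-1,j\}}$, $j\ge k$. Together with $p_1,\dots,p_{k-1}$ these form a basis, since all $W_i^J$ are nonzero. So the annihilator has dimension $k-1$ and restricts isomorphically to the directions $1,\dots,k-1$. After relabelling, the same holds for any $k-1$ directions.

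The numbers $f_J$, $1$ and $0$ also satisfy \eqref{three}. Hence a form with these values on level $k$ exists, and it is unique modulo the annihilator. By \eqref{rec}, the earlier forms take the values \eqref{vals} on level $k$. In types 0 and 1, the forms $z^0,\dots,z^{k-2}$ vanish there, and they are independent by \eqref{vals}. In type 2, the forms $z^0,\dots,z^{k-3}$ vanish there, and we choose $z^{k-2}$ to complete the basis. \finprf

The levels less than $N$ use exactly $N$ forms. Let $v_j\in\CC^N$ be the list of their values on $p_j$. The vector $p_J$ spans the line $z^0=\dots=z^{|J|-2}=0$ in $\spn(p_j:j\in J)$. So \eqref{vals} recovers $f_J$ as a ratio of two forms on this line, and the $v_j$ matter only up to scale.

Conversely, generic vectors $v_j$ define a solution of \eqref{O} in this way. Indeed, $p_{Kij}$ lies in $\spn(p_{Ki},p_{Kj})$, and the normalisations \eqref{vals} force \eqref{rec}. The vectors $p_{Kij},p_{Kjk},p_{Kik}$ lie in a plane on which two forms take the values $(1,f_J)$. This gives \eqref{three}, and hence \eqref{O}. Nondegeneracy is an open condition, and it holds for some $v_j$ by Theorem \ref{thm:cons}.

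We may therefore treat $f$ and the $v_j$ as independent variables. Unless homogeneity is used, we scale $v_j$ so that $z^0=1$.

\subsection{Proof of Theorem \ref{thm:class}}

By a {\em family} we mean a sequence of functions, the $j$th of which depends on $v_j$. Finitely many directions may be omitted. The coordinates $z^k,x,y$ are families that do not depend on $j$. Let
\[
\cZ=\spn(z^0,\dots,z^{N-2})\ \text{ in types 0, 1},\qquad \cZ=\spn(z^0,\dots,z^{N-3})\ \text{ in type 2}.
\]
We repeatedly use one consequence of Lemma \ref{lem:coord}. When a family is expanded in $z^0,\dots,z^{k-2}$, the coefficients can be computed from any $k-1$ directions. They therefore depend on none of the $v_j$ over which the family runs.

\medskip\noindent{\bf Step 1: locality.} Fix a set $U$ of $N-1$ directions, and fix the gauge of $z^{N-\epsilon}$ by prescribing its values on $U$. Its value in a direction $j\notin U$ is then determined by $F_{Uj}$. So it is a rational function of $f$, $v_j$ and the $v_u$, $u\in U$.

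Freeze the $v_u$ at generic values. We obtain a rational family $\Theta_j(f;v_j)$, homogeneous of degree one in $v_j$, which we also regard as a linear form on $\CC^d$. For $I$ disjoint from $U$, the function $F_I$ does not involve the frozen vectors. So the constraint \eqref{F} is
\begin{equation}\label{Th}
\Theta(p_I)=f_I\quad\text{(type 0)},\qquad \Theta(p_I)=1\quad\text{(type 1)},\qquad \Theta(p_I)=0\quad\text{(type 2)}.
\end{equation}
We may add elements of $\cZ$ to $\Theta$, and in type 2 rescale it, with coefficients depending on $f$. By (b), these changes cannot make $\Theta$ independent of $f$. By (c), $\Theta_j\ne\Theta_s$ for $j\ne s$.

\medskip\noindent{\bf Step 2: gauge invariance.} Gauge transformations of the coordinates of $v$ do not change $F_I$. So they preserve $\Theta$ up to its own gauge. Differentiating, with $\partial_k=\partial/\partial z^k$, gives
\[
z^l\partial_k\Theta\in\cZ\qquad\text{for }l\le k-2\text{ in type 0, and for }l<k\text{ in types 1, 2}.
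\]
In type 2 we have used the following fact. The class of $\Theta$ modulo $\cZ$ spans a one-dimensional representation of the triangular Lie algebra. The commutators $z^l\partial_k$, $l<k$, act on it by zero, and each $z^k\partial_k$ acts by a scalar $\sigma_k$.

If $z^0\partial_k\Theta$ and $z^1\partial_k\Theta$ both lie in $\cZ$, then $\partial_k\Theta$ is a constant independent of $j$. This applies to $k\ge3$ in type 0, and to $k\ge2$ in the other types. For the next lower $k$ we have $z^0\partial_k\Theta\in\cZ$. By the symmetry of second derivatives, this expression involves no $z^l$ with $l>k$. Integration gives, modulo $\cZ$,
\begin{align}
\text{type 0:}\quad&\Theta_j=g_j(f,z^1)+az^{N-1}+bz^1z^2+c(z^2)^2\,,\label{t0}\\
\text{type 1:}\quad&\Theta_j=g_j(f,x)+b(z^1)^2\,,\label{t1}\\
\text{type 2:}\quad&\Theta_j=G_j(f;x,y,z^0)+b(z^1)^2/z^0\,.\notag
\end{align}
Here $a,b,c$ depend only on $f$. If $N=3$, then $c=0$ in type 0 and $b=0$ in type 2.

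In type 2, $b\ne0$ would force $\sigma_1=2$ and $G\in\cZ$, contrary to (c). So $b=0$, and $z^0\partial_0G=\sigma G+\text{const}\cdot z^0$ with $\sigma=\sigma_0$. Since $G$ is rational, $\sigma$ is an integer and no logarithm occurs. Thus, modulo $\cZ$,
\begin{equation}\label{t2}
\text{type 2:}\quad\Theta_j=(z^0)^\sigma g_j(f;x,y)\,,\qquad g_j\text{ homogeneous of degree }1-\sigma\text{ in }x,y\,.
\end{equation}

\medskip\noindent{\bf Step 3: shift of the base point.} Fix a direction $s$, and mark the coordinates of $v_s$ by a subscript. For the coordinates of $v_j$ put
\[
\Delta x=x-x_s\,,\qquad \Delta y=y-y_s\,,\qquad \Delta^k=z^k-z^k_s\,.
\]
In particular $\Delta^{N-\epsilon}=\Theta_j(f;v_j)-\Theta_s(f;v_s)$. The solution based at $e_s$ is described by the vectors $p_{sj}$. Their coordinate lists $v'_j$ consist, up to scale, of $\Delta x,\Delta y$ (when present) and $z'^k=\Delta^{k+1}$. Define
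\[
R^s_j=\Theta_j(f_s;v'_j)\,,
\]
using the homogeneous form of $\Theta_j$. This is well defined by \eqref{t0}--\eqref{t2}, because $\Delta^1\ne0$ and $g_j$ is evaluated at algebraically independent arguments.

By (a), the constraints \eqref{Th} hold at the base point $e_s$. Apply Lemma \ref{lem:coord} there. In types 0 and 1, $R^s$ equals $z^{N+1-\epsilon}$ modulo $z^0,\dots,z^{N-1}$. In type 2, $R^s$ is a combination of $z^0,\dots,z^{N-1}$. Comparing $s$ with another direction $t$, for which $v_t$ is frozen at a generic value, we obtain
\begin{equation}\label{key}
R^s-R^t\in\spn(z^0,\dots,z^{N-1})\quad\text{(types 0, 1)},\qquad R^s\in\cW\quad\text{(type 2)}.
\end{equation}
In type 1 the form $z^{N-1}$ is $\Theta$. In type 2 the space $\cW$ is spanned by $\cZ$, $\Theta$ and at most one further family $R^t$; it does not depend on $s$ or $v_s$.

Two consequences will be used for generic $v_s$.
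\begin{itemize}
\item[(i)] The poles of $R^s_j$ lie on a hypersurface independent of $v_s$. In particular, $R^s_j$ is regular at $v_j=v_s$.
\item[(ii)] By (c), $\Delta^{N-\epsilon}$ is regular and nonzero at $v_j=v_s$.
\end{itemize}

\medskip\noindent{\bf Step 4: the potential type.} Here $f_s=z^1_s$ and
\[
R_j^s=\Delta^1g_j(f_s,\Delta^2/\Delta^1)+a(f_s)\Delta^N+\frac{b(f_s)\Delta^2\Delta^3+c(f_s)(\Delta^3)^2}{\Delta^1}\,.
\]
By (i), $g_j$ is a polynomial in its second argument. Its degree is at most two, since the other terms have at most a simple pole along $\Delta^1=0$. Write $g_j=\lambda_j+\mu_jz^1+\gamma_j(z^1)^2$, with coefficients depending on $f$. The residue along $\Delta^1=0$ must vanish:
\[
\gamma_j(f_s)(\Delta^2)^2+b(f_s)\Delta^2\Delta^3+c(f_s)(\Delta^3)^2=0\,.
\]
For $N\ge4$ the variables $\Delta^2,\Delta^3$ are independent, so $\gamma_j=b=c=0$. For $N=3$ we have $c=0$. Dividing by $\Delta^2$ and using (ii) gives $b=0$, and then $\gamma_j=0$. Thus
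\[
R_j^s=\lambda_j(f_s)\Delta^1+\mu_j(f_s)\Delta^2+a(f_s)\Delta^N\,.
\]
Differentiating \eqref{key} with respect to $z_s^2$ shows that $\mu_j$ is independent of $j$, so it can be removed by a gauge. The coefficient of $z^1$ in \eqref{key} shows that $\lambda_j(f_s)-\lambda_j(f_t)$ is independent of $j$. After another gauge the $\lambda_j$ are therefore constants, and they are distinct by (c).

The constant term of \eqref{key} now says that $\lambda_j\,[a(f_s)-f_s-a(f_t)+f_t]$ is independent of $j$. Hence $a(f)=f-\kappa$, and $\Theta_j=\lambda_j+(f-\kappa)z^{N-1}$. So \eqref{Th} is $\Lambda_I=f_I-f+\kappa$.

\medskip\noindent{\bf Step 5: the modified type.} Here $f_s=x_s$ and
\[
R_j^s=\Delta^1g_j(x_s,\Delta x/\Delta^1)+b(x_s)(\Delta^2)^2/\Delta^1\,.
\]
As in Step 4, $g_j=\nu_j+\mu_jx+\gamma_jx^2$, and $\gamma_j(x_s)(\Delta x)^2+b(x_s)(\Delta^2)^2=0$ along $\Delta^1=0$. This gives $\gamma_j=b=0$, by independence of the variables if $N\ge4$ and by (ii) if $N=3$. Thus $R_j^s=\nu_j(x_s)\Delta^1+\mu_j(x_s)\Delta x$.

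Differentiating \eqref{key} with respect to $z_s^1$ gives
\[
\nu_j(x_s)=A+A'\,[\nu_j(f)+\mu_j(f)x]\,,
\]
with $A,A'$ independent of $j$. Suppose $A'\ne0$. Then all $\mu_j$ vanish. The coefficient of $z^1$ in \eqref{key} then shows that $\Theta_j=\nu_j(f)$ is independent of $f$ up to gauge, contrary to (b). So $A'=0$, and $\nu_j$ can be removed by a gauge.

Now \eqref{key} says two things:
\[
x_s\mu_j(x_s)-x_t\mu_j(x_t)\ \text{ is independent of }j\,,\qquad \mu_j(x_s)-\mu_j(x_t)=A''\mu_j(f)\,,
\]
with $A''$ independent of $j$. The first gives $\mu_j(f)=(p(f)-\lambda_j)/f$ with constants $\lambda_j$, distinct by (c). In the second, the coefficient of $\lambda_j$ gives $A''/f=1/x_s-1/x_t$. The remaining terms give
\[
\frac{p(x_s)}{x_s}-\frac{p(x_t)}{x_t}=p(f)\Big(\frac1{x_s}-\frac1{x_t}\Big)\,,
\]
so $p$ is constant. Hence $\Theta_j=(p-\lambda_j)x/f$, and \eqref{Th} is $\Lambda_I=pf_I-f$.

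\medskip\noindent{\bf Step 6: the Schwarzian type.} Here $f_s=y_s/x_s$ and
\[
R_j^s=(\Delta^1)^\sigma g_j(f_s;\Delta x,\Delta y)\,.
\]
The last factor is a product of powers of linear forms in $\Delta x,\Delta y$, all of which vanish at $v_s$. None of them can cancel against $(\Delta^1)^\sigma$. For $N\ge4$ this is because $\Delta^1$ involves only $z^1$, and for $N=3$ it follows from (ii). By (i), every $g_j$ is therefore a polynomial in $x,y$. At most one $g_j$ is zero, by (c), so $\sigma\le1$. If $\sigma<0$, then $\Delta^1=0$ is a polar hypersurface that moves with $v_s$, again contrary to (i). Thus $\sigma=1$ or $\sigma=0$.

{\em Suppose $\sigma=1$,} so that $g_j=g_j(f)$. For $N\ge4$, the coefficient of $z^1$ in \eqref{key} shows that the sequence $g(f_s)$ lies in $\spn(1,g(f_t))$. This contradicts (b).

For $N=3$, let $\cG$ be the span of $1$ and of the sequences $g(f')$ for all generic $f'$. By (b), $\dim\cG\ge3$. By \eqref{key}, $(g(f)-g_s(f))\,\cG\subset\cW$, where the product is termwise. The multiplier has no zero term, and $\dim\cW\le3$. So equality holds and $\dim\cG=3$. Since $1\in\cW$, the sequence $1/(g_j(f)-g_s(f))$ belongs to $\cG$ for every $s$. Four values of $s$ give four independent sequences, by the Cauchy determinant. This is a contradiction.

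{\em Hence $\sigma=0$,} and $g_j$ is linear in $x,y$. Then
\[
R_j^s=g_j(f_s;x,y)-g_j(f_s;x_s,y_s)\,.
\]
Rescaling $(x_s,y_s)$ leaves $f_s$ unchanged, so the two terms belong to $\cW$ separately. Let $\cG$ now be the span of the families $g(f';x,y)$ for all generic $f'$. We have $\cG\subset\cW$ and $\cG\cap\cZ=0$, and $\dim\cG\ge2$ by (b). Therefore $\dim\cG=2$ and $\cW=\cZ\oplus\cG$.

The second term of $R^s_j$ does not depend on $v_j$. As an element of $\cZ\oplus\cG$ it must then be independent of $j$. So $g_j(f;1,f)$ is independent of $j$, which means
\[
g_j-g_k=\lambda_{jk}(f)\,(y-fx)\,.
\]
Fix $j_0\ne k$ and rescale $\Theta$ so that $\lambda_{j_0k}=1$. Write $g=A(f)g'+A'(f)g''$ in a fixed basis $g',g''$ of $\cG$. Then
\[
A(f)\,(g'_{j_0}-g'_k)+A'(f)\,(g''_{j_0}-g''_k)=y-fx\,.
\]
The two linear forms in brackets are independent, because the direction of $y-fx$ varies with $f$. Hence $A$ and $A'$ are affine in $f$, and so is every $g_j$. It follows that each $\lambda_{jk}$ is a constant $\lambda_j$, and these are distinct by (c). Setting $r(f,u)=-g_k(f;1,u)$, we find that \eqref{Th} is $\Lambda_I=r(f,f_I)$, with $r$ affine in each argument.

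\medskip\noindent{\bf Step 7: the omitted directions.} We have obtained \eqref{C2} for all $I$ avoiding finitely many auxiliary directions. These can be chosen disjoint from any given finite set. By the uniqueness in Lemma \ref{lem:coord}, two choices give the same parameters on their common directions, up to an affine change of the $\lambda_j$ that is compensated in $r$. Normalising all choices against one of them gives a single sequence $\lambda_j$ and a single $r$ valid for every $I$. \finprf

\begin{rmk}
Assumption {\rm(c)} cannot be dropped. In type 0 with $N=3$, consider
\[
(f_{ijk}-f_k)(f_{ik}-f_{jk})=(f_{ij}-f)(f_i-f_j)\,.
\]
By \eqref{O}, the right-hand side can be written as $\lambda_i-\lambda_j$. The constraint is thus the lattice potential KdV equation with its parameters eliminated. It satisfies {\rm(a)}, by Theorem \ref{thm:cons} with $N=2$, and it satisfies {\rm(b)}. It is not of the form \eqref{C} with $N=3$.
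\end{rmk}

\section{Conclusion}

The consistency of lpBSQ around a $3\times3\times3$ cube is one instance of a general statement. In rank $N$, a lattice KP equation and a single divided-difference equation on the $N$-cube form a scalar system that is consistent on every box of dimension at least $N$. For $N=3$ this covers the potential, modified, Schwarzian and NQC-type nine-point equations. For $N\ge3$, Theorem \ref{thm:class} shows that consistency itself produces the lattice parameters and the polynomial $r$, and leaves room for nothing else. In particular, within this class one cannot add a term like the $\delta$ of the BSQ-Q3 system of \cite{SZN} by deforming the companion while keeping the Schwarzian KP equation.

The results have two limitations. The companion needs $N$ distinct directions, so we have not given closed scalar systems in dimension $d<N$. Also, the classification starts from one of three prescribed octahedron equations and assumes consistency in all dimensions. It is therefore a classification of their reductions, and not of all nine-point equations. It would be interesting to carry out the same analysis for the other consistent octahedron systems in \cite{ABS2}, and to find the smallest dimension in which assumption (a) suffices.

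\end{document}
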